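\documentclass{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Highest rank of a chiral polytope for $A_n$ and $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $A_n$ and $S_n$ are automorphism groups of chiral polytopes of rank $r$ whenever $r\geq 7$ and $n\geq 1068\,r$, and that neither group has a chiral polytope of rank greater than $(\frac13+o(1))n$. The highest rank therefore grows linearly with $n$. Up to a constant factor, this answers the chiral half of a problem from the 2006 list of Schulte and Weiss.
\end{abstract}
\maketitle

\section{Introduction}
Let $t_0,\ldots,t_{r-1}$ be elements of a group such that
\begin{equation}\label{string}
(t_it_j^{-1})^2=1\quad\text{whenever }|i-j|>1,
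\end{equation}
and such that the \emph{rotations} $\sigma_k:=t_{k-1}t_k^{-1}$ are nontrivial. For a set $J$ of indices put $\Gamma_J:=\langle t_it_j^{-1}:i,j\in J\rangle$, and let $\Gamma:=\langle\sigma_1,\ldots,\sigma_{r-1}\rangle$. The \emph{intersection property} asks that $\Gamma_I\cap\Gamma_J=\Gamma_{I\cap J}$ for all $I$ and $J$. By \cite[Lemma 10]{SW} and induction, it holds as soon as
\begin{equation}\label{IP}
\Gamma_{[i,j-1]}\cap\Gamma_{[i+1,j]}=\Gamma_{[i+1,j-1]}\quad\text{whenever }j\geq i+2,
\end{equation}
where brackets denote intervals of integers.

Schulte and Weiss \cite[Theorem 1]{SW} showed that such a group with the intersection property is the rotation group of a chiral or directly regular abstract polytope of \emph{rank} $r$. The polytope is chiral, with automorphism group $\Gamma$, if and only if no automorphism of $\Gamma$ inverts all the elements $t_0t_k^{-1}$. Every chiral polytope arises in this way.

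Problem 32 of \cite{Problems} asks, for a given $r$, for which $n$ the group $A_n$ is the automorphism group of a regular or chiral polytope of rank $r$. The regular half is settled. Cameron, Fernandes, Leemans and Mixer \cite{CFLM} proved that the highest rank is $\lfloor\frac{n-1}{2}\rfloor$ for $n\geq12$, and all ranks from $3$ up to this one occur \cite{FL2,Mixer}. For $S_n$ the highest rank is $n-1$ \cite{FL}. The chiral half, which is raised again in \cite{Survey}, has been much harder. Finite chiral polytopes of rank $5$ first appeared in \cite{CHP}, and Pellicer \cite{Pellicer} proved that they exist in every rank. For $r=4$ \cite{CHOP}, and more recently for each fixed $r\geq5$ \cite{CHO}, it was shown that $A_n$ and $S_n$ occur for all but finitely many $n$. Thus the highest rank tends to infinity, but we know of no earlier lower bound that is even a positive power of $n$. Here we find its order of magnitude.

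\begin{thm}\label{main}
Let $G$ be $A_n$ or $S_n$.
\begin{enumerate}
\item[(a)] If $r\geq7$ and $n\geq1068\,r$, then $G$ is the automorphism group of a chiral polytope of rank $r$.
\item[(b)] For each $\varepsilon>0$ and all sufficiently large $n$, every chiral polytope with automorphism group $G$ has rank at most $(\frac13+\varepsilon)n$.
\end{enumerate}
\end{thm}

So chiral polytopes, like regular ones, reach a rank proportional to $n$, but for both groups the proportion is strictly smaller. We do not determine the best constant, and $1068$ has not been optimised. The proofs use neither a computer nor the classification of finite simple groups.

Part (a) occupies Sections~\ref{s:path} to~\ref{s:exist}. We build a permutation representation of degree linear in $r$, describe its parabolic subgroups, prove the intersection property, and finally add one generator at each end. Section~\ref{s:upper} proves (b) and can be read independently.

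We use permutation representation graphs \cite{CPR}, in which an edge labelled $k$ joins two points swapped by the $k$th generator. Our graph is a double cover of a long path, and we explain briefly why. Far from the edges labelled $k$, the $k$th generator commutes with the others, so it is a local mirror symmetry. We arrange that the generators fix the two sheets at one end of the path and swap them at the other. The local mirrors then fail to agree, which produces chirality. The difficulty is to do this without losing the intersection property, and for that the labels along the path have to zigzag.

Throughout, $W$ is the Coxeter group on involutions $\rho_0,\rho_1,\ldots$ whose only other relations say that $\rho_i$ and $\rho_j$ commute for $|i-j|>1$. In $W$ we write $\sigma_k=\rho_{k-1}\rho_k$. The subgroup $W_M$ is generated by the $\rho_k$ with $k\in M$, its subgroup $W_M^+$ consists of the words of even length, and $W_M'$ consists of the words in which every letter occurs an even number of times. Permutations act on the right.

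\section{A signed path}\label{s:path}
Fix $d\geq4$. The labels will be $0,\ldots,d$. For $1\leq c\leq d$ we define an interval $I_c=[a_c,b_c]$. Start from $[c-4,c+2]$ if $c$ is even and from $[c-5,c+3]$ if $c$ is odd. Then replace a negative left end by $0$, and a right end that is at least $d-1$ by $d$. The following facts are immediate.
\begin{itemize}
\item[(I1)] The sequences $a_c$ and $b_c$ are nondecreasing, $a_1=0$ and $b_d=d$. For each $c<d$, either $a_c=a_{c+1}$ or $b_c=b_{c+1}$.
\item[(I2)] We have $4\leq b_c-a_c\leq9$, and $I_c$ contains $[c-4,c+2]\cap[0,d]$.
\item[(I3)] Each $a_c$ is even and at most $d-4$. Each $b_c\neq d$ is even and at most $d-2$.
\end{itemize}

Consider a path whose successive edge labels change by $\pm1$, going from $0$ to $d$ according to the scheme $Z_1,F_1,Z_2,\ldots,F_{d-1},Z_d$, where
\[Z_c:\ a_c\nearrow b_c\searrow a_c\nearrow b_c\searrow a_c\nearrow b_c,\qquad F_c:\ b_c\searrow a_{c+1}.\]
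At each change of direction the extreme label is used once, and that edge is a \emph{valley} or a \emph{peak}. Removing these edges leaves the \emph{runs}. Thus $Z_c$ has five runs, each with interval $I_c$, and $F_c$ is one run, with interval $I_c\cap I_{c+1}$. By (I1) this last interval is $I_c$ or $I_{c+1}$.

Now replace each valley and peak by a \emph{bend}, which is the part of the following graph between the vertices $3$ and $12$.
\[\xymatrix@C=1pc{1\ar@{-}[r]^2&2\ar@{-}[r]^1&3\ar@{-}[r]^0&4\ar@{-}[r]^1&5\ar@{-}[r]^2&6\ar@{-}[r]^1&7\ar@{-}[r]^0&8\ar@{-}[r]^1&9\ar@{=}[r]^0_2&10\ar@{-}[r]^1&11\ar@{-}[r]^0&12\ar@{-}[r]^1&13\ar@{-}[r]^2&14}\]
A label $x$ in the figure stands for $l+x$ at a valley labelled $l$, and for $p-x$ at a peak labelled $p$. The four outer edges belong to the adjacent runs. The bend between the fourth and fifth runs of each $Z_c$ is inserted from right to left, and all others from left to right. We regard the double edge as one edge with two labels. As in \cite{FLM}, its purpose is to correct parity: every label occurs an even number of times in a bend.

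Call the resulting path $\Delta$, and let $o$ and $o'$ be its first and last vertices. The group $W=W_{[0,d]}$ acts on the vertices of $\Delta$. Each label occurs an odd number of times in the runs, so every $\rho_k$ is an odd permutation of $\Delta$. The lengths $b_c-a_c$ sum to at most $7d+3$, those of the $F_c$ sum to at most $6d-4$, and there are $6d-2$ bends. Hence
\begin{equation}\label{size}
|\Delta|\leq2+5(7d+3)+(6d-4)+8(6d-2)=89d-3.
\end{equation}

For $0<k<d$ let $e_k$ be the edge of $F_k$ labelled $k$. Let $e_0$ and $e_d$ be the first and last edges of $\Delta$. Put $\epsilon_k(v)=-1$ if the vertex $v$ comes after both ends of $e_k$, and $\epsilon_k(v)=1$ otherwise. The function $\epsilon_k$ changes only across the edge following $e_k$, whose label is $k\pm1$. Therefore
\[(v,s)\rho_k:=(v\rho_k,\epsilon_k(v)s)\]
defines an action of $W$ on $\Delta\times\{\pm1\}$ by signed permutations. We speak of the \emph{sign} of an element at a vertex, and of its action \emph{over} a set of vertices. Labels alternate in parity along $\Delta$, so the numbers of vertices after $e_{c-1}$ and after $e_c$ have opposite parities. Consequently
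\begin{equation}\label{oddsigns}
\text{the product of the signs of $\sigma_c$ at all vertices is $-1$.}
\end{equation}

\section{Parabolic subgroups}\label{s:parabolic}
Let $M\subseteq[0,d]$ be an interval with at least two elements. The orbits of $W_M$ on $\Delta$ are subpaths, which we call \emph{$M$-components}. We say that $c$ is \emph{closed} in $M$ if $I_c\subseteq M$. By (I1) the closed indices form an interval. If there are any, then a single component, the \emph{trunk}, contains $Z_c$ and the adjacent runs $F_{c-1},F_c$, with their bends, for all closed $c$.

\begin{prop}\label{types}
Every component other than the trunk is one of the following:
\begin{itemize}
\item a single vertex;
\item a \emph{fragment}, which contains some but not all edges of a bend, and is either a single edge or a path on $4$ or $8$ vertices with two alternating labels;
\item a \emph{rung}, which lies in a run and has one edge for each label in $M$;
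\item a \emph{cup}, which is a valley bend with two arms rising to $\max M$;
\item a \emph{cap}, which is a peak bend with two arms falling to $\min M$.
\end{itemize}
If there is a trunk, then there are no rungs.
\end{prop}
\begin{proof}
A run whose interval lies in $M$ belongs to the trunk. So any other component containing a whole bend stops inside both adjacent runs, and is a cup or a cap. The components containing part of a bend are read off from the figure. All others are vertices or rungs.

Suppose that $c$ is closed, and take a run with interval $I_{c'}\not\subseteq M$. If $c'<c$, then $b_{c'}\leq\max M$, and the run has no edge labelled $\max M$. If $c'>c$, it has none labelled $\min M$. So it contains no rung.
\end{proof}

A component $K$ is \emph{twisted at $k$} if $e_k$ is an edge of $K$ other than its first or last. If $k\in M$ and $e_k$ is not in $K$, then $\epsilon_k$ is constant on $K$. If $K$ is untwisted, then every $\rho_k$ with $k\in M$ has constant sign on $K$, provided that we interchange the names of the two points over the first vertex when the first edge is some $e_k$. We do so tacitly; this does not affect the sign of an element at a vertex that it fixes. Thus
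\begin{equation}\label{signs}
\parbox{0.82\textwidth}{an element of $W_M'$ has an even number of negative signs on each component, and none on an untwisted component.}
\end{equation}
Taking $M=\{c-1,c\}$, we see that $\sigma_c$ has order dividing $2,2,6,4,8$ over components with $1,2,3,4,8$ vertices respectively. Components with $8$ vertices come only from valleys labelled $c-1$ and peaks labelled $c$. By (I3), these do not both occur for the same $c$.

We use the following remark twice. Suppose that a transitive group has a subgroup which is primitive on a set $B$ and trivial outside $B$, and that each generator of the group fixes a point of $B$. Then the group is primitive. Indeed, in a system of blocks of size greater than one, $B$ lies in one block, and that block is invariant.

By a \emph{family} we mean the set of all rungs, or of all cups with a given valley label, or of all caps with a given peak label, or of all fragments with a given pair of labels. Let $Y$ be the union of the components other than the trunk. The components of $Y$ belonging to no family are single vertices and single edges, and $W_M'$ acts trivially over them.

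\begin{prop}\label{split}
\begin{enumerate}
\item[(a)] Given a family and $w\in W_M'$, some element of $W_M'$ acts as $w$ over that family and trivially over the rest of $Y$.
\item[(b)] Over the rungs, $W_M'$ induces every even number of sign changes on any one twisted rung, while acting trivially over the other rungs.
\item[(c)] If $c$ is closed in $M$, then some $w_c\in\sigma_cW_M'$ acts trivially over $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Consider first the cups with valley label $l$; caps are treated in the same way. These cups are isomorphic as labelled paths. Let $P$ be the group of signed permutations of their union that induce the same even permutation on every cup and satisfy the conditions in \eqref{signs}. Then $W_M'$ acts through a subgroup of $P$. The element $y=\sigma_{l+1}^{12}$ is trivial over the rest of $Y$, so it suffices to show that its normal closure $N$ in $W_M$ induces all of $P$.

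On a cup $K$, numbered near its bend as in the figure, $y$ acts as $(6\;13)(7\;12)(8\;11)(9\;10)$. The element $x=\sigma_{l+2}^4$ acts as two $3$-cycles, on $\{1,2,3\}$ and $\{12,13,14\}$. So $[x,y]$ is a $5$-cycle on $\{6,7,12,13,14\}$. Every generator fixes $12$ or $14$, and therefore $W_M$ is primitive on $K$. By Jordan's theorem, a primitive group containing a cycle of prime length with at least three fixed points contains the alternating group \cite[Theorem 3.3E]{DM}. Hence $N$ induces $\Alt(K)$. Taking fourth powers, we can lift each $3$-cycle to an element of $N$ that acts with order $3$ over the family, and so acts trivially over the vertices it fixes.

Suppose that $K$ is twisted at $k$. Then $l<k<\max M$, and $\rho_k$ fixes the two ends of $K$ with opposite signs. If $\max M\geq l+3$, then $|K|\geq16$ and $\rho_k$ fixes a third vertex. Let $\tau$ be a lift of a $3$-cycle on these three vertices. Then $[\tau,\rho_k]$ changes exactly two signs on $K$. It is trivial over the other cups of the family, since $\epsilon_k$ is constant on them. If $\max M=l+2$, then $k=l+1$ and $K$ is the only twisted member of the family. In this case take any third vertex, and replace $\rho_k$ by $\rho_kh$, where $h$ is a lifted $3$-cycle that avoids the two ends and makes $\rho_kh$ fix the third vertex. The conclusion is the same. Conjugating, we obtain all even sign changes on $K$. So $N$ induces $P$.

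Over the fragments with labels $c-1$ and $c$, the group $W_M'$ acts as $\langle\sigma_c^2\rangle=\langle\sigma_c^6\rangle$. The element $\sigma_c^6$ is trivial over rungs and over other fragments, and its action over cups and caps can be cancelled by the previous case. Finally, the statement for rungs follows by cancelling the action over all other families.

(b) The element $\sigma_{k+1}^3$ fixes all vertices of all rungs. Its sign is constant on each rung not twisted at $k$ or $k+1$. On the rung twisted at $k$, its signs differ at the two ends of the edge labelled $k-1$. So $[\sigma_{k+1}^3,\rho_{k-1}]$ changes exactly two signs on this rung, and the only other rung it can affect is the one twisted at $k+1$. Since $W_M$ induces the symmetric group on a rung, the claim follows by downward induction on $k$.

(c) The trunk contains $e_{c-1}$ and $e_c$, so $\epsilon_{c-1}$ and $\epsilon_c$ are equal to the same constant on each component of $Y$. Thus $\sigma_c$ has no negative sign on $Y$. Every generator is even on each cup and cap, so over these families $\sigma_c$ lies in the groups $P$ above. By (I2), a bend involving the label $c-1$ or $c$ has all its labels in $M$. Hence $\sigma_c$ is trivial over fragments, as well as over single vertices. There are no rungs, and the claim follows from the proof of (a).
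\end{proof}

\begin{prop}\label{trunk}
Let $O$ be the trunk. Every signed permutation that is trivial over $Y$ and induces an even permutation of $O$ is induced by an element of $W_M^+$.
\end{prop}
\begin{proof}
Let $c$ be the least closed index, and put $M_0=[\min M,b_c-1]$. No index is closed in $M_0$. By (I1), $O$ begins with an $M_0$-rung $B$. It lies in the first run of $\Delta$ if $c=1$, and in the last run of $Z_{c-1}$ otherwise. No later run has an edge labelled $\min M$, so $B$ is the only $M_0$-rung in $O$. By Proposition~\ref{split}(a) for $M_0$, the group induced on $O$ contains $\Alt(B)$. Each generator fixes a vertex of $B$, so this group is primitive and contains $\Alt(O)$.

Components of $Y$ have at most $26$ vertices, while $|O|>50$. So $\Alt(O)$ is not a composition factor of the group induced over $Y$, and the kernel of the action over $Y$ still induces at least $\Alt(O)$. Choose a run $F_k$ adjacent to $Z_c$. The generator $\rho_k$ fixes at least two vertices of $O$ in each of the two runs next to $F_k$, with opposite signs in these two runs. As before, a commutator with a lifted $3$-cycle changes exactly two signs. So the even words in the kernel induce $\Alt(O)$ and all even sign changes. By \eqref{oddsigns}, the element $w_c$ supplies the odd ones.
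\end{proof}

\section{The intersection property}\label{s:IP}
Let $\Lambda_M$ be the group induced by $W_M^+$ on $\Delta\times\{\pm1\}$. Fix $0\leq i<j\leq d$ with $j\geq i+2$, and put
\[L=[i,j-1],\qquad R=[i+1,j],\qquad M=[i+1,j-1].\]
The aim of this section is the following result.

\begin{thm}\label{bulk}
$\Lambda_L\cap\Lambda_R=\Lambda_M$.
\end{thm}

Let $g$ be induced both by $u\in W_L^+$ and by $v\in W_R^+$. We delete letters from $u$ and $v$ and then correct the result, a strategy also used for glued graphs in \cite{CM}. For a word $w$ of even length, let $\delta_c(w)$ be the parity of the number of its letters $\rho_k$ with $k<c$. These parities determine $w$ modulo $W'$, and $\delta_c(\sigma_{c'})=1$ only for $c'=c$. The zigzags are there to make the next statement true.

\begin{prop}\label{link}
If $c$ is closed in neither $L$ nor $R$, then $\delta_c(u)=\delta_c(v)$.
\end{prop}
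\begin{proof}
Take a vertex $x$ in the third run of $Z_c$. Each of $L$ and $R$ omits $a_c$ or $b_c$. So the $L$-component and the $R$-component of $x$ lie within the three middle runs of $Z_c$ and the bends between them. There $\epsilon_k=-1$ precisely when $k<c$. The sign of $g$ at $x$ is therefore both $(-1)^{\delta_c(u)}$ and $(-1)^{\delta_c(v)}$.
\end{proof}

\subsection{The case $|M|=1$}
Let $M=\{k\}$ and $u=\sigma_k^q$. By Proposition~\ref{link}, $q$ is even. As $g\in\Lambda_R$, it preserves the two sides of every edge whose only label is $k-1$. Suppose that there is an $L$-component with $m\in\{3,4,8\}$ vertices. By the figure, we can choose one in which the first or second edge from one end has $k-1$ as its only label. On this component $\sigma_k$ is an $m$-cycle, and $\sigma_k^q$ preserves one vertex or two consecutive vertices of the cycle. So $m$ divides $q$. The list of orders after \eqref{signs} now gives $g=1$.

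\subsection{The case $|M|\geq2$}
No edge has both labels $i$ and $j$, so $g$ preserves every $M$-component.

\begin{prop}\label{reduce}
After multiplying $g$ by an element of $\Lambda_M$, we may assume that
\begin{enumerate}
\item[(a)] $g$ is trivial over every $M$-component other than the trunk and the rungs;
\item[(b)] $g$ agrees with an element of $W_L'$ outside the $L$-trunk, and with an element of $W_R'$ outside the $R$-trunk.
\end{enumerate}
\end{prop}
\begin{proof}
If $\delta_c(u)\neq\delta_c(v)$, then $c$ is closed in $L$ or in $R$. We multiply $u$ or $v$ accordingly by the element $w_c$ of Proposition~\ref{split}(c) for that interval. This gives $u_1\in W_L^+$ and $v_1\in W_R^+$, congruent modulo $W'$, which agree with $g$ outside the respective trunks. In particular, $\rho_i$ occurs an even number of times in $u_1$, and so does $\rho_j$ in $v_1$. Deleting these letters gives $u_0,v_0\in W_M^+$, congruent modulo $W_M'$.

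Consider an $M$-component $K$ other than the trunk and the rungs. If $K$ meets no edge labelled $i$, then it is an $L$-component other than the $L$-trunk, and $\rho_i$ acts over it by a constant sign. So $g$ acts over $K$ as $u_0$. Likewise, if $K$ meets no edge labelled $j$, then $g$ acts over it as $v_0$.

Cups are of the first kind and caps of the second. A single vertex or single edge is of at least one kind. A fragment with labels $c-1,c$ is of the first kind if it comes from a valley $c-1$ or a peak $c+1$. It is of the second kind if it comes from a valley $c-2$ or a peak $c$. By (I3), only one of these alternatives occurs for a given $c$. Thus all members of a family are of the same kind.

By Proposition~\ref{split}(a), some $w\in u_0W_M'$ agrees with $g$ over all these components. Replace $g,u_1,v_1$ by $gw^{-1},u_1w^{-1},v_1w^{-1}$.
\end{proof}

Recall that $g$ is an even permutation of $\Delta$. If $M$ has a trunk, then Propositions~\ref{types} and \ref{trunk} give $g\in\Lambda_M$. So suppose that it has none.

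\begin{prop}\label{rungs}
The element $g$ induces the same even permutation on all $M$-rungs.
\end{prop}
\begin{proof}
The rungs lie in the runs whose intervals contain $[i,j]$. These are the runs of some consecutive $Z_c$, together with the $F_c$ between them. Note that $g$ commutes with every isomorphism of labelled paths between two $L$-components, or between two $R$-components.

Number the rungs of one such $Z_c$ from $1$ to $5$, and let $\pi_1,\ldots,\pi_5$ be the permutations induced on them. If $a_c<i$, all five lie in $L$-rungs, so the $\pi_s$ are equal. The same holds, using $R$, if $b_c>j$. Otherwise $I_c=[i,j]$. Then the rungs $1,2$ and $3,4$ are the arms of two $R$-caps, whence $\pi_1=\pi_3$ and $\pi_2=\pi_4$. The rungs $2,3$ and $4,5$ are the arms of two $L$-cups with oppositely directed bends, whence $\pi_2=\pi_5$ and $\pi_3=\pi_4$. Again all five are equal.

The $R$-component of the rung in $F_c$ is a rung or a cap, and is isomorphic to the $R$-component of a rung of $Z_c$ that lies wholly within $Z_c$. Its $L$-component is related in the same way to $Z_{c+1}$. So $g$ induces the same permutation on all rungs. If there are any rungs, their number is odd, and so this permutation is even.
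\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{bulk}]
By Propositions~\ref{rungs} and \ref{split}(a), we may multiply $g$ by an element of $W_M'$ so that it fixes every vertex. The conclusions of Proposition~\ref{reduce} still hold. By \eqref{signs}, $g$ is then trivial over each untwisted $L$-component or $R$-component other than the trunks.

This covers the first four rungs of each $Z_c$, using $R$, and the fifth, using $L$. Now consider a rung in $F_k$. Its $L$-component $K$ is a rung or a cup, and is twisted only if $i<k<j-1$. Its $R$-component is a rung or a cap, and is twisted only if $i+1<k<j$. So $g$ is trivial over this rung unless $i+1<k<j-1$, in which case the rung is itself twisted. In that case $g$ is trivial over the rest of $K$, so by \eqref{signs} it changes an even number of signs on the rung. Parts (a) and (b) of Proposition~\ref{split} give $g\in\Lambda_M$.
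\end{proof}

\section{$n\geq1068\,r$: chiral polytopes exist}\label{s:exist}
Let $r\geq7$, $n\geq1068\,r$ and $d=r-3$. In this section the generators are indexed by $-1,0,\ldots,d+1$. By \eqref{size}, $n\geq12|\Delta|+3$. So we can write $n=12|\Delta|+m+m'$, with $m'\in\{0,2\}$, $m\geq1$ and $m\equiv0$ or $1\pmod4$. Put
\[\Omega=(\Delta\times\mathbb Z_6\times\{1,2\})\cup T,\]
where $T$ consists of points $p_1,\ldots,p_m$ and, if $m'=2$, two more points $q_1,q_2$. We define permutations of $\Omega$ as follows, all points not mentioned being fixed.
\begin{itemize}
\item For $1\leq k\leq d$, let $(v,x,h)t_k=(v\rho_k,\epsilon_k(v)x,h)$.
\item Let $(v,x,h)t_0=(v\rho_0,\epsilon_0(v)x,3-h)$, and let $t_0$ act on $T$ as $(p_1\,p_2)(p_3\,p_4)\cdots$.
\item Let $\omega=t_{d+1}$ send $(o',x,h)$ to $(o',x+1,h)$.
\item Let $\alpha=t_{-1}$ send $(v,x,h)$ to $(v,-x,h)$ whenever $v\neq o$ or $x$ is odd. Let it also contain the transpositions $((o,2,1)\,p_1)(p_2\,p_3)(p_4\,p_5)\cdots$. If $m'=0$, let it swap $(o,0,1)$ with $(o,0,2)$; otherwise let it swap $(o,0,h)$ with $q_h$ for $h=1,2$. Finally, we may choose whether or not $\alpha$ swaps $(o,2,2)$ with $(o,4,2)$.
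\end{itemize}
The second item is a sesqui-extension in the sense of \cite{FLM}, and the third is modelled on the wreath product constructions of \cite[Chapter 8]{ARP}.

The involutions $t_0,\ldots,t_d$ give an action of $W$. The involution $\alpha$ commutes with $t_1,\ldots,t_d$, since these fix every point of $T$ and every point over $o$. Each of $\alpha,t_0,\ldots,t_{d-1}$ negates $x$ over $o'$, and so inverts $\omega$. Hence \eqref{string} holds. Let $\Gamma$ be the group generated by the rotations, which are clearly nontrivial.

\begin{prop}\label{GIP}
The group $\Gamma$ has the intersection property.
\end{prop}
\begin{proof}
Let $\Pi=\Delta\times\{\pm1\}\times\{1,2\}$. This set is invariant under all the $t_k$ except $\omega$. The group $\Gamma_{[0,d]}$ is faithful on $\Pi$, because the last coordinate records the parity of the number of letters $t_0$. We verify \eqref{IP} for an element $g$ of its left-hand side.

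Suppose that $0\leq i$ and $j\leq d$. Then the result follows from Theorem~\ref{bulk}, since $\Gamma_{[1,d]}$ is faithful on $\Delta\times\{\pm1\}$.

Suppose that $i=-1$ and $j\leq d$. Write $g$ as an even word in $\alpha,t_0,\ldots,t_{j-1}$, and delete the letters $\alpha$ to obtain $u_0$. On $\Pi$, the involution $\alpha$ is negation, which commutes with the other letters. As $g\in\Gamma_{[0,j]}$ is even on $\Delta$, the word $u_0$ has even length. So an even number of letters was deleted, and $g=u_0$ on $\Pi$. By faithfulness, $g=u_0\in\Gamma_{[0,j-1]}$.

Suppose that $j=d+1$. Write $g$ as an even word in $t_{i+1},\ldots,t_d,\omega^{\pm1}$, and delete the letters $\omega^{\pm1}$ to obtain $v_0$. Then $g=v_0\tau$, where $\tau$ is a product of conjugates of the deleted letters. Thus $(v,x,h)\tau=(v,x+\lambda(v),h)$ for some $\lambda:\Delta\to\mathbb Z_6$, and $\sum_v\lambda(v)$ has the parity of the number of deleted letters. Both $g$ and $v_0$ preserve $\Pi$, and no nonzero translation of $\mathbb Z_6$ preserves $\{\pm1\}$. Hence $\lambda=0$, the word $v_0$ has even length, and $g=v_0\in\Gamma_{[i+1,d]}$.
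\end{proof}

Let $E\leq\Gamma_{[0,d]}$ be the image of $W'$. It fixes $T$ pointwise and preserves the coordinate $h$. By Proposition~\ref{trunk} with $M=[0,d]$, it induces $\Alt(\Delta)$ and contains all even sign changes.

\begin{prop}\label{giant}
The group $\Gamma$ is $A_n$ for one choice of $\alpha$ and $S_n$ for the other.
\end{prop}
\begin{proof}
Let $H$ be generated by $E$ and the elements $t_1t_k^{-1}$ with $1\leq k\leq d+1$. Over $o'$, the element $t_1\omega^{-1}$ acts by $x\mapsto-x-1$. So $H$ is transitive on each of the sets $\Omega_h=\Delta\times\mathbb Z_6\times\{h\}$. The group $\Gamma=\langle H,\alpha t_1,t_0t_1\rangle$ is therefore transitive.

Let $f\in E$ change the signs at $o$ and at one other vertex. Then $ff^\alpha$ is a $3$-cycle on $(o,2,1)$, $(o,4,1)$ and $p_1$. Consider the equivalence relation generated by lying in the support of a common $3$-cycle of $\Gamma$. Its classes are blocks, and $\Gamma$ contains the alternating group on each of them.

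Let $\beta$ be the class of $p_1$. As $H$ fixes $p_1$, it preserves $\beta$, and so $\Omega_1\subseteq\beta$. The element $\alpha t_1$ fixes $(o',0,1)$, so it too preserves $\beta$. Hence $\beta$ contains either $\Omega_2$ or $q_1$. In both cases $t_0t_1$ preserves $\beta$. Thus $\beta=\Omega$ and $A_n\leq\Gamma$.

The permutations $t_1,\ldots,t_{d+1}$ act alike on $\Omega_1$ and $\Omega_2$, so they are even. So is $t_0$, which has $6|\Delta|+\lfloor m/2\rfloor$ transpositions. The two choices of $\alpha$ have opposite parities.
\end{proof}

\begin{prop}\label{chiral}
No automorphism of $\Gamma$ inverts all the elements $\alpha t_k^{-1}$.
\end{prop}
\begin{proof}
Such an automorphism would be conjugation by some $\pi\in S_n$. Then $\theta=\pi\alpha$ centralises $\Gamma_{[-1,d]}$ and conjugates $\alpha\omega^{-1}$ to $\alpha\omega$.

Since $\theta$ centralises $E$, it preserves $T$ and sends $(o,2,1)$ to a point with the same stabiliser in $E$. Such a point has the form $(o,x,h)$ with $x\neq0,3$. Among these points, only $(o,2,1)$ is sent into $T$ by $\alpha t_1$. So $\theta$ fixes $(o,2,1)$, and hence every point of its $E$-orbit, including $z=(o',2,1)$. It follows that $\theta$ sends $z\alpha\omega^{-1}=(o',3,1)$ to $z\alpha\omega=(o',-1,1)$. But these points lie in $E$-orbits of sizes $|\Delta|$ and $2|\Delta|$, a contradiction.
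\end{proof}

Propositions~\ref{GIP}, \ref{giant} and \ref{chiral} prove Theorem~\ref{main}(a).

\section{$n\leq(3-\varepsilon)r$: no chiral polytopes}\label{s:upper}
Fix $\varepsilon>0$. Suppose that $\Gamma$ is $A_n$ or $S_n$, acting on $\Omega$, and is the group of a chiral polytope of rank $r$ given by $t_0,\ldots,t_{r-1}\in\Gamma$. Assume that $n\leq(3-\varepsilon)r$. We derive a contradiction for $r$ sufficiently large. Note that $n!\geq2^{r-1}$, by the intersection property. Logarithms are to base $2$.

Let $W=W_{[0,r-1]}$ act on $X=\Omega\times\{0,1\}$, with $\rho_k$ swapping $(x,0)$ and $(xt_k,1)$. We identify $\Omega$ with $\Omega\times\{0\}$. The action is transitive, and $W_J^+$ induces $\Gamma_J$ on $\Omega$. A \emph{mirror} is a map $X\to X$ that commutes with $W$ and interchanges the two halves. There is no mirror $\theta$, since $\theta\rho_0$ would invert every $t_0t_k^{-1}$.

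\subsection{Layers}
Put $c_k=(\rho_{k-1}\rho_k)^2$ and $S_k=\supp c_k\cup\supp c_{k+1}$. The set $S_k$ is invariant under $\rho_l$ for $|l-k|\geq3$. At points outside $S_k$, the generator $\rho_k$ commutes with all generators.

\begin{prop}\label{supports}
Let $J$ be an interval and $Z$ a finite nonempty $W_J$-set. The sizes of the supports in $Z$ of the elements $c_k\in W_J$ sum to at most $6|Z|\log|Z|$.
\end{prop}
\begin{proof}
For $k$ in a fixed class modulo $3$, the groups $\langle\rho_{k-1},\rho_k\rangle$ commute with each other. Restrict them to an orbit, of size $s$, of their product. Some $\log s$ or fewer of them generate a transitive group, since each one that enlarges the orbits at least doubles them. The rest generate a semiregular group, whose order is at least doubled by each nonabelian one. So at most $2\log s$ of these $c_k$ act nontrivially on the orbit.
\end{proof}

Let $K=\lceil(\log r)^2\rceil$ and $D=K^2$. Call $k\in[3,r-D]$ \emph{good} if $|S_k|\leq K$. By Proposition~\ref{supports}, all but $o(r)$ indices are good. Put
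\[U_k=\{x\in X:|xW_{<k}|>K\},\qquad X_k=U_{k+1}\setminus U_k.\]
The sets $U_k$ increase with $k$, and $U_k$ is invariant under every generator except $\rho_k$. They play the role that fracture graphs play in \cite{CFLM}. The \emph{layer} $X_k$ is invariant under all generators except $\rho_k$ and $\rho_{k+1}$, and a generator moves a point by at most one layer.

\begin{prop}\label{locate}
If $m$ is good, then $S_m\subseteq U_{m+D}\setminus U_{m-2}$.
\end{prop}
\begin{proof}
Let $x\in S_m$. The orbits $xW_{\leq m-3}$ and $xW_{\geq m+3}$ lie in $S_m$, so $x\notin U_{m-2}$. Suppose that $|xW_{<m+D}|\leq K$. By Proposition~\ref{supports}, there is a $k$ with $m+5\leq k\leq m+D-2$ such that $c_{k-1}$ and $c_{k+1}$ are trivial on both $xW_{<m+D}$ and $xW_{\geq m+3}$. Put $A=W_{<k-1}$, $C=\langle\rho_{k-1},\rho_k\rangle$ and $B=W_{>k}$. Then
\[xACB=xCAB=xCBA=xBCA.\]
The first expression is invariant under $B$ and $\rho_{k-1}$, and the last under $A$ and $\rho_k$. So this set is $X$. But it has at most $K^2$ points, which contradicts $n!\geq2^{r-1}$.
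\end{proof}

\begin{prop}\label{four}
If $i$ and $j$ are good and $i+D\leq k\leq j-3$, then $\rho_i$ and $\rho_j$ differ on $X_k$. Hence $|X_k|\geq4$. If $|X_k|=4$, then $\langle\rho_i,\rho_j\rangle$ acts regularly on $X_k$.
\end{prop}
\begin{proof}
We have $S_i\subseteq U_k$ and $S_j\cap U_{k+1}=\emptyset$. If $\rho_i$ and $\rho_j$ agreed on $X_k$, then the map equal to $\rho_j$ on $U_{k+1}$ and to $\rho_i$ outside $U_k$ would be a mirror. The rest follows because both generators interchange the two halves of $X_k$.
\end{proof}

\subsection{Layers with four points}
All but $o(r)$ layers have even size at least $4$, and $|X|\leq(6-2\varepsilon)r$. So at least $\varepsilon r/2$ layers have size $4$. We can therefore choose indices
\[i<i'<k_1<m<k<m'<k_2<j'<j,\]
more than $D$ apart, such that $X_{k_1}$, $X_k$ and $X_{k_2}$ have size $4$ and the other six indices are good. Put $H=W_{[i',j']}$, $P=X_k$ and $Y=X_{k_1}\cup\cdots\cup X_{k_2}$.

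A walk can leave $Y$ only from $X_{k_1}$ or $X_{k_2}$, and it returns through the same layer. These two layers are orbits of $\langle\rho_{i'},\rho_{j'}\rangle$. So every point of $Y$ is reached from $X_{k_1}$ by a walk inside $Y$. Since $Y$ avoids $S_{i'}$ and $S_{j'}$, the letters outside $[i',j']$ can be moved to the start of this walk, where they preserve $X_{k_1}$. Hence $Y$ lies in a single $H$-orbit $O$.

The group $V=\langle\rho_i,\rho_j\rangle$ centralises $H$ and is regular on $P$, so it is semiregular on $O$. Call its orbits in $O$ \emph{cells}. Each cell other than $P$ is either \emph{left}, that is, inside $U_k$, or \emph{right}, that is, outside $U_{k+1}$. No generator takes a left cell to a right one. A \emph{triple} is an element of $H$ that acts on $X$ with order $3$ and whose support is a union of three cells.

\begin{prop}\label{triples}
Any three cells form the support of a triple.
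\end{prop}
\begin{proof}
We first note that an $H$-invariant partition of the cells has only one part if $c_m$ fixes all its parts. Indeed, $W_{[i',m-1]}$ and $W_{[m,j']}$ then induce commuting, hence normal, subgroups of a transitive group on the parts. They fix the parts containing $X_{k_2}$ and $X_{k_1}$ respectively, so both are trivial. The same holds for $m'$.

In particular, $c_m$ and $c_{m'}$ move some cells. By Proposition~\ref{locate}, their supports lie in $Y$, on the left and on the right respectively. Conjugate each by a shortest word in $H$ that makes it move $P$. The sets of cells moved by the two conjugates meet only in $P$. So their commutator is a $3$-cycle on cells, and its square is a triple involving $P$, a left cell and a right cell.

Let $N$ be generated by all triples. Its orbits on cells form an $H$-invariant partition. The part containing $P$ has cells on both sides. The image of any such part under a generator either has cells on both sides or contains $P$. So every part has a right cell, and is therefore fixed by $c_m$. Hence $N$ is transitive on cells. Being generated by $3$-cycles, it induces the alternating group on them.
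\end{proof}

Write $P\cap\Omega=\{x,y\}$, and keep the notation $N$. The number of cells tends to infinity with $r$, because the layers of $Y$ are nonempty.

\begin{prop}\label{both}
Both $\Gamma_{[0,j']}$ and $\Gamma_{[i',r-1]}$ contain $\Alt(xN)$.
\end{prop}
\begin{proof}
We treat the first group; for the second, interchange left and right. We claim that $\{x,y\}g\cap\{x,y\}=\{x\}$ for some $g\in\Gamma_{[0,j']}$.

Suppose not. Since $\rho_{i'}\rho_{j'}$ swaps $x$ and $y$, the pair $\{x,y\}$ is then a block for $W_{\leq j'}$. Let $\phi$ be the involution of $xW_{\leq j'}$ that swaps the two points of each block. It commutes with $W_{\leq j'}$, and it equals $\rho_i\rho_j$ on $O$.

Moving letters as above, we can write each point of $U_{k+1}$ as $zw$, where $z\in P$, $w\in W_{\leq j'}$, and the walk from $z$ along $w$ stays in $U_{k+1}$. The walk from $z\phi$ along $w$ visits $P$ at the same steps. As $\rho_i\rho_j$ preserves $U_{k+1}$, this walk also stays in $U_{k+1}$. For $l>j'$, the generator $\rho_l$ commutes with the letters of both walks. It also commutes with $\phi$ on $P$, because it interchanges the two halves of $P$. So $\phi$ preserves $U_{k+1}$ and commutes there with every generator. The map equal to $\phi\rho_j$ on $U_{k+1}$ and to $\rho_i$ outside $U_k$ is now a mirror. This proves the claim.

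Choose a triple $\tau$ that involves $P$ and fixes $yg^{-1}$. Then choose a triple $\tau'$ that involves $P$ and whose other two cells avoid the support of $\tau^g$. In $\Omega$, the supports of $\tau^g$ and $\tau'$ meet only in $x$. So their commutator is a $3$-cycle in $\Gamma_{[0,j']}$ that moves $x$.

Let $\beta$ be the class of $x$ under the equivalence generated by the $3$-cycles of $\Gamma_{[0,j']}$. Varying $\tau'$ shows that $|\beta|>6$. A triple moves only six points of $\Omega$, so it preserves the block $\beta$. Hence $xN\subseteq\beta$, and $\Alt(xN)\leq\Gamma_{[0,j']}$.
\end{proof}

By the intersection property, $\Alt(xN)\leq\Gamma_{[i',j']}$. This group is centralised by $\rho_i\rho_j$, which moves $x$. But the centraliser of $\Alt(xN)$ fixes $xN$ pointwise, since $|xN|\geq4$. This contradiction proves part (b), and completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
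\bibitem{CFLM} P. J. Cameron, M. E. Fernandes, D. Leemans and M. Mixer, \emph{Highest rank of a polytope for $A_n$}, Proc. London Math. Soc. (3) \textbf{115} (2017), 135--176.
\bibitem{CHO} M. Conder, I. Hubard and E. O'Reilly-Regueiro, \emph{Construction of chiral polytopes of large rank with alternating or symmetric automorphism group}, Adv. Math. \textbf{452} (2024), 109819.
\bibitem{CHOP} M. Conder, I. Hubard, E. O'Reilly-Regueiro and D. Pellicer, \emph{Construction of chiral $4$-polytopes with alternating or symmetric automorphism group}, J. Algebraic Combin. \textbf{42} (2015), 225--244.
\bibitem{CHP} M. Conder, I. Hubard and T. Pisanski, \emph{Constructions for chiral polytopes}, J. London Math. Soc. (2) \textbf{77} (2008), 115--129.
\bibitem{CM} G. Cunningham and M. Mixer, \emph{Representing alternating groups as self-dual string C-groups of high rank}, arXiv:2606.24654.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
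\bibitem{FL} M. E. Fernandes and D. Leemans, \emph{Polytopes of high rank for the symmetric groups}, Adv. Math. \textbf{228} (2011), 3207--3222.
\bibitem{FL2} M. E. Fernandes and D. Leemans, \emph{String C-group representations of alternating groups}, Ars Math. Contemp. \textbf{17} (2019), 291--310.
\bibitem{FLM} M. E. Fernandes, D. Leemans and M. Mixer, \emph{Polytopes of high rank for the alternating groups}, J. Combin. Theory Ser. A \textbf{119} (2012), 42--56.
\bibitem{Survey} D. Leemans, \emph{String C-group representations of almost simple groups: a survey}, arXiv:1910.08843.
\bibitem{ARP} P. McMullen and E. Schulte, \emph{Abstract regular polytopes}, Cambridge University Press, 2002.
\bibitem{Mixer} M. Mixer, \emph{The ranks of alternating string C-groups}, arXiv:1901.01646.
\bibitem{CPR} D. Pellicer, \emph{CPR graphs and regular polytopes}, European J. Combin. \textbf{29} (2008), 59--71.
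\bibitem{Pellicer} D. Pellicer, \emph{A construction of higher rank chiral polytopes}, Discrete Math. \textbf{310} (2010), 1222--1237.
\bibitem{SW} E. Schulte and A. I. Weiss, \emph{Chiral polytopes}, Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 493--516.
\bibitem{Problems} E. Schulte and A. I. Weiss, \emph{Problems on polytopes, their groups, and realizations}, Period. Math. Hungar. \textbf{53} (2006), 231--255.
\end{thebibliography}
\end{document}
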